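\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\odd}{{\mathbb O}}
\newcommand{\cusp}{{\mathbb S}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\ls}{{\mathfrak{ls}}}
\newcommand{\cp}{\,\underline{\circ}\,}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}

\title[Totally odd multiple zeta values of depth four]{On the rank of Brown's matrix for totally odd multiple zeta values of depth four}
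\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the upper bound for the rank of Brown's matrix $C_{N,4}$ predicted by period polynomials is attained up to $O(N^2)$, so that the rank is $\frac{19}{1728}N^3+O(N^2)$ for even $N$.
We also prove that Tasaka's map from period polynomials to the kernel of $E_{N,4}$ is injective in every weight, with cokernel of dimension $O(N^2)$.
It follows that the uneven part of the motivic Broadhurst--Kreimer conjecture holds to leading order in depth $4$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper is concerned with the number of independent linear relations among the multiple zeta values (MZVs)
\[ \zeta(n_1,\ldots,n_r)=\sum_{0<k_1<\cdots<k_r}\frac1{k_1^{n_1}\cdots k_r^{n_r}} \]
whose arguments are all odd and at least $3$. Taken modulo lower depth and modulo $\zeta(2)$, they are called totally odd MZVs.
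Brown \cite[\S10]{B} encoded the motivic coaction on those of weight $N$ and depth $r$ in a square integer matrix $C_{N,r}$, whose rank is a lower bound for the dimension of the span of their motivic versions.
Tasaka \cite{T1} found a right factor $E_{N,r}$ of $C_{N,r}$, and a linear map
\[ F_{N,r}:\W_{N,r}\longrightarrow\ker E_{N,r} \]
defined on a space built from restricted even period polynomials. The definitions are recalled in \S2.1. Put
\[ \odd(x)=\frac{x^3}{1-x^2},\qquad \cusp(x)=\frac{x^{12}}{(1-x^4)(1-x^6)}. \]
The expectation that period polynomials account for every relation takes the following form.

\begin{conjecture}\label{conj}
(1) {\rm (Brown)} One has
\[ 1+\sum_{N,r>0}\rank C_{N,r}\,x^Ny^r=\frac1{1-\odd(x)y+\cusp(x)y^2}. \]
(2) {\rm (Tasaka)} The map $F_{N,r}$ is bijective for all $N$ and all $r\ge2$.
\end{conjecture}

For $r=2$ this is a theorem of Baumard and Schneps \cite{BS}.
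In depth $4$ the predicted rank is the number $c_N$ given by
\[ \sum_Nc_Nx^N=\odd(x)^4-3\odd(x)^2\cusp(x)+\cusp(x)^2 . \]
The two main statements of \cite{T1} are the injectivity of $F_{N,r}$ and the inequality $\rank C_{N,4}\le c_N$, which is deduced from it.
The proof of injectivity turned out to have a gap; see the account of Dietze, Manai, N\"obel and Wagner \cite{DMNW}.
Injectivity for $r=3$ follows from results of Goncharov (see Li \cite[\S7]{L1}).
Tasaka later obtained the inequality $\le$ in Conjecture~\ref{conj}~(1) for all $r$ \cite{T2}, by an argument which does not give injectivity (see \cite[\S1.3]{DMNW}).
Li \cite{L2} showed that (2) implies (1).

For $r\ge3$, the unconditional results just mentioned construct relations. Our subject is mainly the converse question, whether there are any others.
Our first result restores the injectivity statement of \cite{T1} in depth $4$, and shows that one number measures the possible failure of both parts of the conjecture.

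\begin{theorem}\label{inj}
For every $N$ the map $F_{N,4}$ is injective, and its cokernel has dimension $c_N-\rank C_{N,4}$.
\end{theorem}

Our main result says that this number is of lower order. Thus the upper bound of \cite{T1} is asymptotically sharp.

\begin{theorem}\label{main}
We have $c_N-\rank C_{N,4}=O(N^2)$. In particular, for even $N$,
\[ \rank C_{N,4}=\frac{19}{1728}N^3+O(N^2),\qquad \dim\ker E_{N,4}=\frac1{288}N^3+O(N^2). \]
\end{theorem}

Let $\mathcal A_{N,r}$ (resp.\ $\mathcal Z_{N,r}$) be the weight $N$ and depth $r$ part of the depth-graded algebra of motivic (resp.\ real) MZVs modulo $\zeta(2)$. The superscript ``odd'' denotes the span of the totally odd ones.

\begin{corollary}\label{cor}
We have $\dim\mathcal A^{\rm odd}_{N,4}=c_N+O(N^2)$.
The subspaces $\mathcal A^{\rm odd}_{N,4}\subset\mathcal A_{N,4}$ and $\mathcal Z^{\rm odd}_{N,4}\subset\mathcal Z_{N,4}$ have codimension $O(N^2)$.
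\end{corollary}

So in depth $4$ the uneven part of the motivic Broadhurst--Kreimer conjecture \cite[\S10]{B} holds to leading order, and so does the conjectured equality of $\rank C_{N,4}$ with the motivic dimension.
We do not prove that $\rank C_{N,4}=c_N$, and our implied constant is not explicit.

The proofs have two parts. The linearised double shuffle Lie algebra $\ls$ is understood up to depth $4$ through the work of Goncharov \cite{G1,G2,G3} and Horozov \cite{H}, which we quote.
What remains is to show that little is lost when a polynomial in $\ls$ is replaced by its totally even part. This is a form of Li's ``vanishing conjecture'' \cite{L1}.
In depth $3$ we show, as a preliminary step, that nothing is lost.
In depth $4$ this approach meets Brown's uneven exceptional elements \cite[\S8]{B}, and the relevant linear system degenerates modulo $2$.
We therefore twist the system by a quadratic character of the congruence subgroup of level $2$ in ${\rm GL}_4$. The twisted system can be analysed modulo $2$ by hand, and an argument with Iwasawa algebras removes the twist.
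The comparison of ranks over an Iwasawa algebra with ranks in large representations is a known technique, which goes back to Harris; see \cite{BLLS} for congruence towers, and \cite{Fu,GS}, based on \cite{AW}, for algebraic representations. We prove the two estimates that we need directly.

Section 2 translates the problem into one about Lie algebras.
Section 3 treats depth $3$ and proves Theorem~\ref{inj}.
Section 4 proves Theorem~\ref{main} and Corollary~\ref{cor}, apart from a computation over $\F_2$ which is carried out in the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Notations}
A homogeneous polynomial of degree $N-r$ in $x_1,\ldots,x_r$ has weight $N$ and depth $r$. Subscripts $N,r$ refer to this bigrading, and a single subscript on a bigraded space refers to the depth.
Let $V=x^2\Q[x^2]$. We identify the tensor algebra $\PP=T(V)$ with the span of the monomials in which every variable has a positive even exponent.
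Let $\pi$ be the projection onto $\PP$ which deletes all other monomials, and let $\pi_0$ be the projection which deletes only the monomials with an odd exponent.

For $f\in V$ and a polynomial $g$ in $r-1$ variables, the Ihara action is
\begin{equation}\label{ihara}
\begin{aligned}
f\cp g={}&f(x_1)g(x_2,\ldots,x_r)\\
&+\sum_{i=1}^{r-1}f(x_{i+1}-x_i)\big(g(\ldots,\widehat{x}_{i+1},\ldots)-g(\ldots,\widehat{x}_i,\ldots)\big).
\end{aligned}
\end{equation}
The polynomial $f(x_2-x_1)(x_1^n-x_2^n)$ vanishes for $n=0$ and has odd degree for odd $n$. Hence
\begin{equation}\label{proj}
\pi(f\cp g)=\pi(f\cp\pi g),\qquad \pi_0(f\cp g)=\pi_0(f\cp\pi_0g).
\end{equation}
For $g\in\PP$ put $\partial_fg=\pi(f\cp g)$. In terms of the product of $T(V)$ we have
\begin{equation}\label{affine}
\partial_fg=fg+D_fg,
\end{equation}
where $D_f$ is the derivation which sends $v\in V$ to
\[ \pi\big(f(x_2-x_1)(v(x_1)-v(x_2))\big)\in[V,V]. \]
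In the monomial basis, acting on row vectors, $E_{N,r}$ and $C_{N,r}$ are the matrices of the following endomorphisms of $\PP_{N,r}$ \cite[\S\S3.1--3.2]{T1}:
\[ E_{N,r}:f_1\cdots f_r\mapsto\partial_{f_1}(f_2\cdots f_r),\qquad C_{N,r}:f_1\cdots f_r\mapsto\partial_{f_1}\cdots\partial_{f_r}1. \]

The space $\W$ of restricted even period polynomials consists of the $p\in V\otimes V$ with
\[ p(x_1,x_2)=p(x_2-x_1,x_2)-p(x_2-x_1,x_1). \]
Its elements are antisymmetric, its generating series is $\cusp(x)$, and $\W=\bigoplus_N\ker E_{N,2}$ by \cite{BS}.
We put $\W_{N,r}=(\W\otimes\PP)_{N,r}$. Tasaka's map $F_{N,r}$ is the restriction of $E_{N,r}-1$ to $\W_{N,r}$.
If $p=\sum a_ib_i\in\W$, then $\sum\partial_{a_i}b_i=0$. So for $t\in\PP$, antisymmetry gives
\begin{equation}\label{F}
F_{N,r}(pt)=\sum b_iD_{a_i}t-pt=-\sum a_i\,\partial_{b_i}t .
\end{equation}
This description of $F_{N,r}$ is found in \cite[\S4.2]{DMNW}.

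\subsection{The linearised double shuffle Lie algebra}
We refer to \cite[\S\S5--7]{B} for the facts in this paragraph.
One has $\ls_1=V$. For $r\ge2$, the space $\ls_r$ consists of the polynomials $f(x_1,\ldots,x_r)$ such that both $f$ and
\[ f^\sharp(u_1,\ldots,u_r)=f(u_1,u_1+u_2,\ldots,u_1+\cdots+u_r) \]
are annihilated by all non-trivial shuffle sums.
The Ihara action extends to an action of the Lie algebra $\ls$ on polynomials, with $f\cp1=f$.
The bracket $\bigwedge^2V\to\ls_2$ is surjective with kernel $\W$.
For $f\in\ls_r$, the polynomial $\tilde f(y_0,\ldots,y_r)=f(y_1-y_0,\ldots,y_r-y_0)$ satisfies
\begin{equation}\label{dih}
\tilde f(y)=\tilde f(-y)=\tilde f(y_1,\ldots,y_r,y_0)=(-1)^{r+1}\tilde f(y_r,\ldots,y_0).
\end{equation}

\begin{theorem}[Goncharov, Horozov]\label{GH}
We have $H_i(\ls)_{N,3}=0$ for all $i$, and $H_i(\ls)_{N,4}=0$ for $i\ge2$. Moreover $\dim H_1(\ls)_{N,4}=O(N)$.
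\end{theorem}

Let us explain how to read this from the literature.
Let $\widehat\ls$ be the direct sum of $\ls$ and a central line of weight and depth $1$. Its graded dual is Goncharov's extended dihedral Lie coalgebra of level $1$ (see \cite{M} for the duality).
The part of bidegree $(N,r)$ of its cochain complex is the rank $r$ modular complex tensored over ${\rm GL}_r(\Z)$ with $\Sym^{N-r}\Q^r$ \cite{G1,G2}.
In rank $4$, Goncharov compares the modular complex with the Voronoi complex \cite[\S1.3 and Theorem~4.11]{G3}. We use only the resulting inequality
\[ \dim H_i(\widehat\ls)_{N,4}\le\dim H^{i+2}\big({\rm GL}_4(\Z),\Sym^{N-4}\Q^4\otimes\det\big)\qquad(1\le i\le4). \]
By \cite[Theorem~1.1]{H}, the right-hand side is zero for $i\ge2$ and at most $N/12+1$ for $i=1$.
Finally,
\[ H_i(\widehat\ls)_{N,4}=H_i(\ls)_{N,4}\oplus H_{i-1}(\ls)_{N-1,3}. \]
The statement in depth $3$ is already in \cite{G2}.

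Let $\g$ be the quotient of the free Lie algebra $\Lie(V)$ by the ideal generated by $\W$, and let $U$ be its enveloping algebra.

\begin{corollary}\label{koszul}
(i) The natural map $\g\to\ls$ is bijective in depth at most $3$. In depth $4$ and weight $N$ it is injective, with cokernel of dimension $O(N)$.\\
(ii) The complex
\begin{equation}\label{kos}
0\to\W\otimes U\to V\otimes U\to U\to\Q\to0
\end{equation}
is exact in depth at most $4$. In particular $\dim U_{N,4}=c_N$.
\end{corollary}

\begin{proof}
The map $\g\to\ls$ is bijective in depth at most $2$. Suppose that it is bijective in depth less than $r$, where $r\ge3$.
Then the depth $r$ parts of the two Chevalley--Eilenberg complexes agree in homological degrees $\ge2$.
Since $H_1(\g)_r=H_2(\g)_r=0$, the map $\g_r\to\ls_r$ has kernel $H_2(\ls)_r$ and cokernel $H_1(\ls)_r$. Also $H_3(\g)_r=H_3(\ls)_r$.
Taking $r=3,4$ in Theorem~\ref{GH}, we obtain (i) and the vanishing of $H_3(\g)$ in depth at most $4$.

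Apart from its left end, \eqref{kos} is the beginning of the minimal free resolution of $\Q$. The kernel of $\W\otimes U\to V\otimes U$ is therefore generated by a copy of $H_3(\g)$. This gives the exactness.
Hence the generating series of $U$ is congruent to $(1-\odd y+\cusp y^2)^{-1}$ modulo $y^5$.
\end{proof}

\subsection{The kernels of $E_{N,r}$ and $C_{N,r}$}
By \eqref{proj}, the action of $\g$ on polynomials descends to an action $\sigma\mapsto\partial_\sigma$ on $\PP$. Put
\[ c(\sigma)=\partial_\sigma1,\qquad \kk=\{\sigma\in\g\mid c(\sigma)=0\}. \]
If $f$ is the image of $\sigma$ in $\ls$, then $c(\sigma)=\pi f$. We have $\kk_1=0$, and $\kk_2=0$ because $\W=\bigoplus_N\ker E_{N,2}$.

\begin{proposition}\label{defect}
Let $r\in\{3,4\}$, and assume that $\kk_j=0$ for $j<r$. Then
\[ \rank C_{N,r}=\dim U_{N,r}-\dim\kk_{N,r}, \]
and there is an exact sequence
\[ 0\longrightarrow\W_{N,r}\xrightarrow{\ F_{N,r}\ }\ker E_{N,r}\longrightarrow\kk_{N,r}\longrightarrow0. \]
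\end{proposition}

\begin{proof}
Consider the operators $g\mapsto ag+Dg$ on $\PP$, where $a\in\Lie(V)$ and $D$ is a derivation preserving $\Lie(V)$. They form a Lie algebra.
By \eqref{affine}, each $\partial_\sigma$ is of this form, with $a=c(\sigma)$.
Hence $\partial_\sigma$ raises the Poincar\'e--Birkhoff--Witt filtration of $\PP=U(\Lie(V))$ by one, and it induces multiplication by $c(\sigma)$ on the associated graded algebra $\Sym\Lie(V)$.

Choose a bigraded complement $\mathfrak n$ of $c(\g)$ in $\Lie(V)$. Let $Y\subset\PP$ be the image of $\Sym\mathfrak n$ under symmetrisation.
The action defines a filtered $U$-linear map $m:U\otimes Y\to\PP$. Its associated graded map is the surjection
\[ \Sym(\g\oplus\mathfrak n)\longrightarrow\Sym\Lie(V), \]
whose kernel is the ideal generated by $\kk$.
So $m$ is bijective in depth less than $r$. In depth $r$ its kernel contains $\kk_r\otimes1$, and is equal to it by a count of dimensions in each weight.
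The image of $C_{N,r}$ is $m(U_{N,r}\otimes1)$, which gives the first assertion.

Let $U_+$ be the augmentation ideal. Through $m$, the map $E_{N,r}$ is identified with the composite
\[ (V\otimes U\otimes Y)_{N,r}\longrightarrow(U_+\otimes Y)_{N,r}\xrightarrow{\ m\ }\PP_{N,r}. \]
The second arrow has kernel $\kk_{N,r}$. By \eqref{kos}, the first arrow is surjective and its kernel is the isomorphic image of $(\W\otimes U\otimes Y)_{N,r}\cong\W_{N,r}$.
By \eqref{F}, this embedding of $\W_{N,r}$ is $-F_{N,r}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Totally even parts in depth three}

\subsection{A boundary value problem}
The differential operator in the next lemma occurs in Keilthy's work on the block filtration \cite{K1}; see \cite{K2} for the link with totally even parts.

\begin{lemma}\label{dirichlet}
Let $\Theta\in\Q[y_0^2,y_1^2,y_2^2,y_3^2]$ be divisible by $y_0y_1y_2y_3$, and suppose that it is annihilated by the product of the eight operators
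\[ \partial_{y_0}\pm\partial_{y_1}\pm\partial_{y_2}\pm\partial_{y_3}. \]
Then $\Theta=0$.
\end{lemma}

\begin{proof}
The product equals $(e_1^2-4e_2)^2-64e_4$, where $e_j$ is the $j$-th elementary symmetric polynomial in the $\partial_{y_i}^2$.
Apply to each variable the linear map $y_i^{2n}/(2n)!\mapsto Y_i^n/n!$, which turns $\partial_{y_i}^2$ into $\partial_{Y_i}$.
It sends $\Theta$ to a polynomial $H$ divisible by $Y_0Y_1Y_2Y_3$.
Suppose that $H\ne0$, and scale it to have coprime integer coefficients.

We use the coordinates $t=Y_0$ and $X_i=Y_i-Y_0$ $(i=1,2,3)$. Let $s_j$ be the elementary symmetric polynomials in the $\partial_{X_i}$. Then $\partial_{Y_0}=\partial_t-s_1$, and the operator becomes
\[ \big(\partial_t^2-4s_1\partial_t+4(s_1^2-s_2)\big)^2-64(\partial_t-s_1)s_3. \]
Writing $H=\sum H_n(X)t^n/n!$, we obtain
\[ H_{n+4}=8T_3H_{n+3}+8T_2H_{n+2}+16T_1H_{n+1}+16T_0H_n \]
with $T_j\in\Z[s_1,s_2,s_3]$.
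Let $v$ be the minimum of the $2$-adic valuations of the coefficients, and put $w(4j+i)=4j+v(i!)$ for $0\le i\le3$.
Then $v(H_n)\ge w(n)$ for $n\le3$. As $w$ is non-decreasing and $w(n+2)\ge w(n)+1$, the recursion gives $v(H_n)\ge w(n)$ for all $n$.

For $n\ge4$ we have $w(n)>v(n!)$. So the reduction of $H$ modulo $2$ has degree at most $3$ in $t$.
It is also non-zero and divisible by $t(t+X_1)(t+X_2)(t+X_3)$, which is impossible.
\end{proof}

\subsection{The vanishing of $\kk_3$}

\begin{proposition}\label{three}
If $f\in\ls_3$ and $\pi f=0$, then $f=0$. Thus $\kk_3=0$.
\end{proposition}

\begin{proof}
We may assume that $f$ is homogeneous of degree $k=2n\ge6$.

\emph{Step 1. The polynomial $\Phi=\pi_0f$ vanishes.}
For $f_2,f_3\in V$, the polynomial $g=\pi_0(f_2\cp f_3)$ satisfies $g(0,x)+g(x,x)=0$.
For $f_1\in V$ put $\omega(x,y)=\frac12(f_1(x+y)+f_1(x-y))$. Then $\pi_0(f_1\cp g)(x,y,z)$ equals
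\[ f_1(x)g(y,z)+\omega(x,y)\big(g(x,z)-g(y,z)\big)+\omega(y,z)\big(g(x,y)-g(x,z)\big). \]
The sum of its values at $(0,x,y)$, $(x,x,y)$ and $(x,y,y)$ is
\[ \big(f_1(x)-\omega(x,y)\big)\big(g(0,y)+g(y,y)\big)+\omega(x,y)\big(g(0,x)+g(x,x)\big)=0. \]
By Corollary~\ref{koszul}~(i) and \eqref{proj}, $\Phi$ is a sum of such polynomials. Hence
\begin{equation}\label{hoff}
\Phi(0,x,y)+\Phi(x,x,y)+\Phi(x,y,y)=0.
\end{equation}
Put $A(x,y)=\Phi(0,x,y)$ and $A(0,y)=\lambda y^k$. The shuffle relations for $f$ give
\[ \Phi(x,y,0)=A(y,x),\qquad \Phi(x,0,y)=-A(x,y)-A(y,x). \]
Since no monomial of $\Phi$ involves all three variables,
\[ \Phi(x,y,z)=\Phi(0,y,z)+\Phi(x,0,z)+\Phi(x,y,0)-\lambda(x^k-2y^k+z^k). \]
With these formulas, \eqref{hoff} becomes $A(y,x)=A(x,x)+A(y,y)$. Taking $x=y$ gives $A(x,x)=0$. Hence $A=0$ and $\Phi=0$.

\emph{Step 2. The polynomial $\Theta=\frac1{16}\sum\tilde f(\pm y_0,\pm y_1,\pm y_2,\pm y_3)$ vanishes.}
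By Step 1 it vanishes at $y_0=0$, so by \eqref{dih} it is divisible by $y_0y_1y_2y_3$.
As $\tilde f$ is translation invariant, each summand is annihilated by one of the operators in Lemma~\ref{dirichlet}. The lemma applies.

\emph{Step 3. The shape of $f$.}
Write $\tilde f=g(a,b,c)$, where
\[ a=y_0+y_1-y_2-y_3,\quad b=y_0-y_1-y_2+y_3,\quad c=y_0-y_1+y_2-y_3. \]
By \eqref{dih}, $g$ is even in each variable and symmetric in $a,b$.
Let $\alpha,\beta,\gamma$ be the derivatives in $a,b,c$, and put $\Delta=\alpha^2+\beta^2+\gamma^2$.
On such polynomials the four operators $\partial_{y_i}^2$ generate the ring $\mathcal R=\Q[\Delta,\alpha\beta,\beta\gamma,\gamma\alpha]$.
By Step 2, $(Tg)(0)=0$ for all $T\in\mathcal R$.

Every monomial $[i,j,l]=\alpha^{2i}\beta^{2j}\gamma^{2l}$ with $i,j,l\ge1$ lies in $\mathcal R$. This is clear if $i,j,l$ satisfy the triangle inequalities. If for instance $i>j+l$, it follows by induction on the largest exponent from
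\[ [i,j,l]=\Delta[i-1,j,l]-[i-1,j+1,l]-[i-1,j,l+1]. \]
So no monomial of $g$ involves all three variables.
The operators $(\alpha\beta)^{2j}\Delta^{n-2j}$ with $j\ge1$ now show that the part of $g$ involving exactly $a$ and $b$ is antisymmetric. The same holds for the other two pairs of variables.
Then $\Delta^n$ shows that the coefficients of $a^k,b^k,c^k$ have sum zero.
By the symmetry in $a,b$ we conclude that
\[ g=h(a,c)+h(b,c), \]
where $h$ is antisymmetric and even in each variable.

\emph{Step 4.}
Put $u_i=y_i-y_{i-1}$ for $i\in\Z/4$, and $B(u,v)=h(u-v,u+v)$. Then $B$ is symmetric and odd in each variable, and
\[ f^\sharp(u_1,u_2,u_3)=B(u_0,u_2)+B(u_1,u_3),\qquad u_0=-u_1-u_2-u_3. \]
The shuffle relation for $f^\sharp$ reads $\sum_{i<j}B(u_i,u_j)=0$.
The operator
\[ \partial_{u_1}\partial_{u_2}\prod_{1\le i<j\le3}(\partial_{u_i}-\partial_{u_j}) \]
annihilates every term except $B(u_1,u_2)$. Therefore $\partial_u^2\partial_v^2(\partial_u-\partial_v)B=0$, and by parity $\partial_u^3\partial_v^2B=0$.
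Thus $B=\nu(uv^{k-1}+u^{k-1}v)$ for a constant $\nu$. The shuffle relation becomes $\nu\sum u_i^k=0$, so $\nu=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{inj}}
By Proposition~\ref{three}, we may apply Proposition~\ref{defect} with $r=4$. Together with Corollary~\ref{koszul}~(ii), it shows that $F_{N,4}$ is injective and that
\begin{equation}\label{delta}
\dim\operatorname{coker}F_{N,4}=\dim\kk_{N,4}=c_N-\rank C_{N,4}.
\end{equation}
This proves the theorem. \qed

\medskip
{\it Remark}. With $r=3$, the same two propositions give both parts of Conjecture~\ref{conj} in depth $3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{main}}

The aim of this section is the following estimate. Its proof does not use Theorem~\ref{GH}.

\begin{theorem}\label{even}
We have $\dim\{f\in\ls_{N,4}\mid\pi f=0\}=O(N^2)$.
\end{theorem}

Only $O(N^2)$ monomials of weight $N$ and depth $4$ have an exponent equal to zero. It is therefore enough to prove the estimate with $\pi_0$ in place of $\pi$.

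\subsection{A linear system over a group algebra}
Let $L$ be the lattice of rank $4$ generated by $u_i$ $(i\in\Z/5)$ with the relation $\sum u_i=0$.
Its dual $L^*$ is spanned by the differences $\eta_i-\eta_j$, where $\eta_i(u_j)=\delta_{ij}$.
Each of the $120$ orderings $w=(i_1,\ldots,i_5)$ of $\Z/5$ determines dual bases of $L$ and $L^*$:
\[ x_m^w=u_{i_1}+\cdots+u_{i_m},\qquad \xi_m^w=\eta_{i_m}-\eta_{i_{m+1}}\qquad(1\le m\le4). \]
Put
\begin{align*}
\Gamma&=\{g\in{\rm GL}(L\otimes\Z_2)\mid g\equiv1\bmod2,\ \det g=\pm1\},\\
G&=\{g\in\Gamma\mid g\equiv1\bmod4\}.
\end{align*}
Let $s_m^w\in\Gamma$ change the sign of $x_m^w$ and fix the other three basis vectors. Let $\iota\in\Gamma$ be minus the identity.

For a $\Q_2[\Gamma]$-module $M$, let $\Sol(M)$ be the space of families $(f_w)\in M^{120}$ which satisfy the following conditions.
\begin{enumerate}
\item[(a)] The element $f_w$ is unchanged when $w$ is rotated cyclically, and changes sign when $w$ is reversed. Moreover, for every ordering $(o,a,b,c,d)$,
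\[ f_{oabcd}+f_{aobcd}+f_{abocd}+f_{abcod}=0. \]
\item[(b)] $\iota f_w=f_w$ for all $w$.
\item[(c)] $(1+s_1^w)(1+s_2^w)(1+s_3^w)(1+s_4^w)f_w=0$ for all $w$.
\end{enumerate}
Thus $\Sol(M)$ is the kernel on $M^{120}$ of a fixed matrix $\mathsf A$ with entries in $\Z[\Gamma]$.

Let $Q_k=\Sym^k(L\otimes\Q_2)$. Suppose that $f\in\ls_{k+4,4}$ and $\pi_0f=0$, and put $f_w=f(x_1^w,\ldots,x_4^w)$.
Then (a) and (b) follow from \eqref{dih} and the shuffle relations for $f^\sharp$, and (c) expresses $\pi_0f=0$.
So Theorem~\ref{even} will follow from
\begin{equation}\label{goal}
\dim\Sol(Q_k)=O(k^2).
\end{equation}

\subsection{The twisted system}
Let $\rho$ be the automorphism $u_i\mapsto u_{i+1}$ of $L$. Define a character of $\Gamma$ by
\[ \chi(1+2Y)=(-1)^{\operatorname{tr}((1+\rho)Y)}. \]
Since $\operatorname{tr}(1+\rho)=3$, we have $\chi(\iota)=-1$.
For $w=(i_1,\ldots,i_5)$, put $\varepsilon_m=1$ if $i_m-1$ precedes $i_m$ in $w$, and $\varepsilon_m=0$ otherwise. Then
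\[ \xi_m^w\big((1+\rho)x_m^w\big)=1+\varepsilon_m-\varepsilon_{m+1}, \]
so $\chi(s_m^w)=-1$ exactly when $\varepsilon_m=\varepsilon_{m+1}$. We set
\begin{equation}\label{kappa}
\kappa_w=\prod_{m:\ \varepsilon_m=\varepsilon_{m+1}}\xi_m^w\in\Sym L^* .
\end{equation}
This monomial has degree $1$ or $3$.

Let $R=\Sym(L^*\otimes\F_2)$. Let $R^{(2)}$ be the subring of squares, and let $R^-$ be the part of $R$ of odd degree. It is a free $R^{(2)}$-module of rank $8$.
Let $\mathcal C$ be the quotient of $\bigoplus_wR^-[w]$ by the $R^{(2)}$-submodule generated by
\begin{itemize}
\item the relations (a) among the symbols $[w]$, multiplied by arbitrary elements of $R^-$;
\item the elements $\kappa_w[w]$.
\end{itemize}
The following lemma is proved in the Appendix.

\begin{lemma}\label{finite}
The finitely generated graded $R^{(2)}$-module $\mathcal C$ is torsion.
\end{lemma}

\begin{proposition}\label{twisted}
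We have $\dim\Sol(Q_k\otimes\chi)=O(k^2)$.
\end{proposition}

\begin{proof}
For even $k$ the space is zero by (b). Let $k$ be odd.
We regard elements $\psi$ of $\Sym L^*$ as differential operators with constant coefficients, and put $\langle\psi,f\rangle=(\psi f)(0)$. This identifies $\Sym^k(L^*\otimes\Q_2)$ with the dual of $Q_k$.

In the twisted module, (c) says that $f_w$ contains no monomial $\prod(x_m^w)^{n_m}$ with $(-1)^{n_m}=\chi(s_m^w)$ for all $m$. Equivalently, $f_w$ is orthogonal to
\[ \kappa_w\cdot\Z[(\xi_1^w)^2,\ldots,(\xi_4^w)^2]. \]
Thus $\Sol(Q_k\otimes\chi)$ is the annihilator of a sublattice of $(\Sym^kL^*)^{120}$.
For every $w$, the reduction of $\Z[(\xi_1^w)^2,\ldots,(\xi_4^w)^2]$ modulo $2$ is the same ring $R^{(2)}$. So the quotient by this sublattice reduces modulo $2$ to $\mathcal C_k$, and
\[ \dim\Sol(Q_k\otimes\chi)\le\dim_{\F_2}\mathcal C_k. \]
Since $R^{(2)}$ is a polynomial ring in four variables, Lemma~\ref{finite} gives $\dim\mathcal C_k=O(k^2)$.
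\end{proof}

\subsection{Two estimates for Iwasawa algebras}
Let $\Lambda(\Gamma)=\Q_2\otimes\Z_2[[\Gamma]]$ be the algebra of bounded $\Q_2$-valued measures on $\Gamma$, and define $\Lambda(G)$ in the same way. They act on $Q_k$ and $Q_k\otimes\chi$.
We use two standard facts.
\begin{itemize}
\item The group $G$ is a uniform pro-$2$ group, so $\Lambda(G)$ is a left and right Noetherian domain (Lazard; see \cite[Chapter~7]{DDMS}). In particular it has a division ring of fractions, on both sides.
\item Let $K$ be a complete non-archimedean field and $X$ a profinite set. A $K$-subalgebra of $C(X,K)$ which contains $1$ and separates points is uniformly dense (Kaplansky \cite{Ka}).
\end{itemize}
We take for $K$ the completion of $\Q_2(z_1,z_2,z_3)$ for the Gauss norm. Its valuation $v$ is discrete, with uniformiser $2$, and we write $\mathcal O$ for its ring of integers.
Fix a basis $\xi_1,\ldots,\xi_4$ of $L^*$, and write points of $L^*\otimes K$ as row vectors. Then $\Gamma$ acts on polynomials by $(gf)(t)=f(tg)$.

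\begin{lemma}\label{large}
Let $0\ne\mu\in\Lambda(\Gamma)$. There is a constant $b>0$ such that, for large $n$, the rank of $\mu$ on $\bigoplus_{k\le n}Q_k\otimes\chi$ is at least $bn^4$.
\end{lemma}

\begin{proof}
Replacing $\mu$ by a multiple of the measure $\chi\mu$, we may omit $\chi$ and assume that $\mu\in\Z_2[[\Gamma]]$.
Let $t=4(1,z_1,z_2,z_3)$. Viewing $tg$ as a linear form in the $\xi_i$, we have $\exp(tg)\in\mathcal O[[\xi]]$.
For $\alpha\in\Z_{\ge0}^4$ put
\[ \Psi_\alpha=\int_\Gamma\prod_i(\xi_ig)^{\alpha_i}\exp(tg)\,d\mu(g)\in\mathcal O[[\xi]]. \]
Then $\langle\Psi_\alpha,f\rangle=\langle\xi^\alpha\exp(t),\mu f\rangle$. So the rank in question is at least the dimension of the $K$-span of the $\Psi_\alpha$, truncated after degree $n$.

The map $g\mapsto tg$ is injective. By Kaplansky's theorem, $\mu$ does not annihilate all polynomials in $tg$. Hence $\Psi_0\ne0$.
Let $e$ be the least valuation of a coefficient of $\Psi_0$. Let $\bar\Psi$ be the reduction of $2^{-e}\Psi_0$ modulo $2$, and let $d$ be the lowest degree occurring in it.

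If all $\alpha_i$ are divisible by $2^e$, then $\prod(\xi_ig)^{\alpha_i}\equiv\xi^\alpha$ modulo $2^{e+1}$, because $g\equiv1$ modulo $2$.
So $2^{-e}\Psi_\alpha$ is integral and reduces to $\xi^\alpha\bar\Psi$.
For $|\alpha|\le n-d$ these reductions remain linearly independent after truncation, as one sees from their lowest terms. The number of such $\alpha$ grows like a positive multiple of $n^4$.
\end{proof}

\begin{lemma}\label{small}
Let $0\ne\lambda\in\Lambda(G)$. The kernel of $\lambda$ on $Q_k$ has dimension $O(k^2)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda\in\Z_2[[G]]$. Identify $Q_k$ with the polynomials of degree at most $k$ in $z=(z_1,z_2,z_3)$, by evaluation at $(1,z)$.
Write $(1,z)g=j_g\cdot(1,z+\delta_g)$. Then $j_g-1$ and the three components of $\delta_g$ lie in $4\Z_2\langle z\rangle$, where $\Z_2\langle z\rangle\subset\mathcal O$ is the $2$-adic completion of $\Z_2[z]$.
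By Taylor's formula, for $f\in Q_k$,
\[ \lambda f=\sum_{\beta\in\Z_{\ge0}^3}a_{\beta,k}\,\partial^\beta f,\qquad a_{\beta,k}=\frac1{\beta!}\int_Gj_g^k\delta_g^\beta\,d\lambda(g)\in2^{|\beta|}\Z_2\langle z\rangle . \]
The coefficients $a_{\beta,k}$ make sense for all $k\in\Z_2$, and they are continuous in $k$.

The only scalar in $G$ is $1$, so the map $g\mapsto\delta_g\in K^3$ is injective.
By Kaplansky's theorem, for each $k\in\Z_2$ the functions $j_g^k\delta_g^\beta$ span a dense subspace of $C(G,K)$.
Therefore $e(k)=\min_\beta v(a_{\beta,k})$ is finite. By continuity it is locally bounded. By compactness of $\Z_2$ there is a $d$ with $e(k)\le d$ for all $k$.

Fix an integer $k\ge d$, and put $D=2^{-e(k)}\sum a_{\beta,k}\partial^\beta$. The coefficients of $D$ lie in $\Z_2\langle z\rangle$. Its reduction $\bar D$ is a non-zero element, of order at most $d$, of the abstract Weyl algebra over $\F_2$.
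Write $\partial^\alpha D=\sum_\beta b_{\alpha\beta}\partial^\beta$, and consider the matrix $(b_{\alpha\beta})$ with $|\alpha|\le k-d$ and $|\beta|\le k$.
The principal symbols of the $\partial^\alpha\bar D$ are the products of distinct monomials with the principal symbol of $\bar D$. So the rows are linearly independent over $\F_2(z)$ after reduction, and hence they are linearly independent over $K$.

Taylor expansion at the point $z\in K^3$ gives an isomorphism $f\mapsto(\partial^\beta f)_{|\beta|\le k}$ from $Q_k\otimes K$ to $K^{\binom{k+3}3}$. It sends $(\ker\lambda)\otimes K$ into the kernel of this matrix. Thus
\[ \dim\ker\lambda\le\binom{k+3}3-\binom{k-d+3}3=O(k^2).\qedhere \]
\end{proof}

\subsection{Removing the twist}

\begin{proof}[Proof of Theorem~\ref{even}]
We first show that $\Sol(\Lambda(\Gamma))=0$.
If $(\mu_w)$ lies in this space, then $(\mu_wf)$ lies in $\Sol(Q_k\otimes\chi)$ for every $f\in Q_k\otimes\chi$.
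By Proposition~\ref{twisted}, each $\mu_w$ has rank $O(n^3)$ on $\bigoplus_{k\le n}Q_k\otimes\chi$. By Lemma~\ref{large}, it is zero.

Thus $\mathsf A$ defines an injective map on $\Lambda(\Gamma)^{120}$. Its source and target are free right $\Lambda(G)$-modules of finite rank. In bases it is given by a matrix $\mathsf A'$ over $\Lambda(G)$ with $s=120[\Gamma:G]$ columns.
It remains injective over the division ring of fractions, so it has a left inverse there. Clearing denominators on the left, we find a matrix $\mathsf B$ over $\Lambda(G)$ and an element $0\ne\lambda\in\Lambda(G)$ such that
\[ \mathsf B\mathsf A'=\lambda I_s . \]
The space $\Sol(\Lambda(\Gamma)\otimes_{\Lambda(G)}Q_k)$ is the kernel of $\mathsf A'$ on $Q_k^s$. So it lies in $(\ker\lambda)^s$, which has dimension $O(k^2)$ by Lemma~\ref{small}.
Since $G$ has finite index in $\Gamma$, the $\Gamma$-module $Q_k$ is a direct summand of $\Lambda(\Gamma)\otimes_{\Lambda(G)}Q_k$. This proves \eqref{goal}.
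\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{koszul}~(i), $\kk_{N,4}$ embeds in the space of Theorem~\ref{even}. So \eqref{delta} gives $c_N-\rank C_{N,4}=O(N^2)$.
For even $N$, the coefficients of $x^N$ in $\odd^4$, $\odd^2\cusp$ and $\cusp^2$ are, up to $O(N^2)$, equal to $N^3/48$ times $1$, $1/6$ and $1/36$ respectively.
Hence $c_N=\frac{19}{1728}N^3+O(N^2)$ and $\dim\W_{N,4}=\frac1{288}N^3+O(N^2)$. The two asymptotic formulas follow, the second by Theorem~\ref{inj}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The space $\mathcal A_{N,r}$ is dual to the part of bidegree $(N,r)$ of the enveloping algebra of the depth-graded motivic Lie algebra, which is a subalgebra of $\ls$ \cite[\S\S4--5]{B}. The entries of $C_{N,r}$ are values of this pairing on totally odd MZVs \cite[\S10]{B}.
By Corollary~\ref{koszul} and the Poincar\'e--Birkhoff--Witt theorem,
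\[ \rank C_{N,4}\le\dim\mathcal A^{\rm odd}_{N,4}\le\dim\mathcal A_{N,4}\le\dim U(\ls)_{N,4}=c_N+O(N). \]
The motivic statements now follow from Theorem~\ref{main}.
The period map sends $\mathcal A_{N,4}$ onto $\mathcal Z_{N,4}$ and $\mathcal A^{\rm odd}_{N,4}$ onto $\mathcal Z^{\rm odd}_{N,4}$, which gives the last statement.
\end{proof}

{\it Remark}.
By \eqref{delta}, either part of Conjecture~\ref{conj} in depth $4$ is equivalent to $\kk_4=0$. Our argument determines the rank of $\mathsf A$ over a division ring, and cannot exclude a kernel of lower order.
It is also particular to depth at most $4$. In depth $r$, the analogues of (a) and (b) leave $2^{r-1}(r-1)!$ unknown polynomials in the squares of the variables, and (c) imposes $(r+1)!/2$ conditions. These numbers are $48$ and $60$ for $r=4$, but $384$ and $360$ for $r=5$. In higher depth the shuffle relations for $f$ itself would have to be used as well.

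%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Appendix}

We prove Lemma~\ref{finite}. All computations take place in characteristic $2$, with indices in $\Z/5$.

For $h=(h_i)\in\F_2^5$, consider the maximal ideal of $R^{(2)}$ given by $\eta_{ij}^2=h_i+h_j$, where $\eta_{ij}=\eta_i+\eta_j$.
By Nakayama's lemma, it suffices to show that the fibre of $\mathcal C$ at this ideal vanishes for one choice of $h$.

The fibre of $R$ is the subalgebra of $\F_2[\eta_0,\ldots,\eta_4]/(\eta_i^2-h_i)$ generated by the $\eta_{ij}$.
Let $m_i$ be the third elementary symmetric polynomial in the $\eta_j$ with $j\ne i$. Then $\sum m_i=0$, and for $\{a,b,c,d,e\}=\Z/5$,
\begin{equation}\label{cubic}
\begin{aligned}
\eta_{ab}\eta_{bc}\eta_{cd}&=m_e+h_b\eta_{cd}+h_c\eta_{ab},\\
\eta_{ab}\eta_{bc}\eta_{de}&=m_d+m_e+h_b\eta_{de}.
\end{aligned}\tag{A.1}
\end{equation}
The fibre of $R^-$ is spanned by the $\eta_{ij}$ and the $m_i+m_j$. For a linear form $\varphi$ on it, we write
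\[ \varphi_{ij}=\varphi(\eta_{ij}),\qquad \varphi^{ij}=\varphi(m_i+m_j). \]
Note that $\varphi_{ij}+\varphi_{jl}=\varphi_{il}$ and $\varphi^{ij}+\varphi^{jl}=\varphi^{il}$.

Up to cyclic rotation and reversal there are twelve orderings:
\[ S=(01234),\quad S'=(02413),\quad A_j=(01324)+j,\quad B_j=(02143)+j. \]
A linear form on the fibre of $\mathcal C$ is therefore a family of twelve linear forms $\varphi[S],\varphi[S'],\varphi[A_j],\varphi[B_j]$. They satisfy the four-term relations in (a), and each annihilates $\kappa_w$ for every $w$ in its class. We show that they vanish.

Inserting $0$ into the cycles $(1234)$ and $(1324)$ gives
\begin{align}
\varphi[S]+\varphi[A_2]+\varphi[A_3]+\varphi[B_0]&=0,\tag{A.2}\label{r1}\\
\varphi[S']+\varphi[A_0]+\varphi[B_1]+\varphi[B_4]&=0.\tag{A.3}\label{r2}
\end{align}
From \eqref{kappa} we find $\kappa_{01234}=\eta_{12}\eta_{23}\eta_{34}$, and the following values on the classes $A_0$ (left) and $B_0$ (right):
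\[
\begin{array}{c|l@{\qquad\qquad}c|l}
w&\kappa_w&w&\kappa_w\\ \hline
01324&\eta_{24}&02143&\eta_{02}\\
13240&\eta_{13}\eta_{24}\eta_{40}&21430&\eta_{21}\eta_{14}\eta_{30}\\
32401&\eta_{32}\eta_{40}\eta_{01}&14302&\eta_{14}\eta_{43}\eta_{02}\\
24013&\eta_{24}\eta_{01}\eta_{13}&43021&\eta_{43}\\
40132&\eta_{01}&30214&\eta_{30}\eta_{02}\eta_{14}
\end{array}
\]
The whole construction is compatible with adding a constant to all indices, including those of $h$. So every equation derived for general $h$ may be shifted in this way.

Put $g=\varphi[S]$, $p=\varphi[A_2]$, $q=\varphi[A_3]$ and $b=\varphi[B_0]$. The table, its shifts and \eqref{cubic} give
\begin{gather*}
g(m_i)=h_{i+2}\,g_{i+3,i+4}+h_{i+3}\,g_{i+1,i+2},\\
\begin{aligned}
p_{14}=p_{23}&=0,&\quad p^{14}&=0,&\quad p^{03}&=h_1p_{03},&\quad p^{04}&=h_2p_{04},\\
q_{02}=q_{34}&=0,& q^{02}&=0,& q^{14}&=h_2q_{14},& q^{01}&=h_3q_{01},\\
b_{02}=b_{34}&=0,& b^{02}&=0,& b^{14}&=h_0b_{14},& b^{03}&=h_1b_{03}.
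\end{aligned}
\end{gather*}
Evaluating \eqref{r1} on $\eta_{02}$ and $\eta_{34}$, we obtain
\begin{equation}\label{r3}
p_{02}=g_{02},\qquad p_{34}=g_{34}.\tag{A.4}
\end{equation}
The first of these, shifted by $1$, is $q_{13}=g_{13}$. Hence $q_{14}=g_{13}$, and \eqref{r1} gives $b_{14}=g_{14}+g_{13}=g_{34}$.
Evaluating \eqref{r1} on $m_1+m_4$ now gives $g^{14}+h_2g_{13}+h_0g_{34}=0$, that is,
\[ h_0g_{34}+(h_1+h_4)g_{23}+h_2g_{03}+h_3g_{04}=0. \]

We shift this equation by $0,1,2,3$, and then take $h=(1,1,0,0,0)$. The result is
\[ g_{24}=0,\qquad g_{03}=0,\qquad g_{04}+g_{12}=0,\qquad g_{12}=0. \]
So all $g_{ij}$ vanish. Then all $g(m_i)$ vanish, and $g=0$.

By \eqref{r3} and $p_{14}=p_{23}=0$, all $p_{ij}$ vanish. Hence $p^{14}=p^{03}=p^{04}=0$. Evaluating \eqref{r1} on $m_0+m_2$ gives $p^{02}=0$ as well. Thus $p=0$.
This deduction of $p=0$ from $g=0$ is valid for every $h$. Shifting it, we get $\varphi[A_j]=0$ for all $j$.
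The shifts of \eqref{r1} then give $\varphi[B_j]=0$ for all $j$, and \eqref{r2} gives $\varphi[S']=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{AW} K.~Ardakov and S.~Wadsley, {\it On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. {\bf 178} (2013).

\bibitem{BS} S.~Baumard and L.~Schneps, {\it Period polynomial relations between double zeta values}, Ramanujan J. {\bf 32} (2013).

\bibitem{BLLS} N.~Bergeron, P.~Linnell, W.~L\"uck and R.~Sauer, {\it On the growth of Betti numbers in $p$-adic analytic towers}, arXiv:1204.3298.

\bibitem{B} F.~Brown, {\it Depth-graded motivic multiple zeta values}, Compos. Math. {\bf 157} (2021).

\bibitem{DMNW} C.~Dietze, C.~Manai, C.~N\"obel and F.~Wagner, {\it Totally odd depth-graded multiple zeta values and period polynomials}, arXiv:1708.07210.

\bibitem{DDMS} J.~Dixon, M.~du Sautoy, A.~Mann and D.~Segal, {\it Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

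\bibitem{Fu} W.~Fu, {\it Sharp bounds for multiplicities of Bianchi modular forms}, arXiv:2201.11190.

\bibitem{G1} A.~B.~Goncharov, {\it Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. {\bf 5} (1998).

\bibitem{G2} A.~B.~Goncharov, {\it The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. {\bf 110} (2001).

\bibitem{G3} A.~B.~Goncharov, {\it Motivic fundamental group of $\mathbb G_m-\mu_N$ and modular manifolds}, arXiv:1910.10321.

\bibitem{GS} L.~Guerrero S\'anchez and H.~Souza, {\it Asymptotics of rational representations for algebraic groups}, arXiv:2405.17360.

\bibitem{H} I.~Horozov, {\it Cohomology of $GL_4(\mathbb Z)$ with non-trivial coefficients}, Math. Res. Lett. {\bf 21} (2014); arXiv:math/0611847.

\bibitem{Ka} I.~Kaplansky, {\it The Weierstrass theorem in fields with valuations}, Proc. Amer. Math. Soc. {\bf 1} (1950).

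\bibitem{K1} A.~Keilthy, {\it Motivic multiple zeta values and the block filtration}, arXiv:2006.03003.

\bibitem{K2} A.~Keilthy, {\it Relating depth graded and block graded motivic Lie algebras}, arXiv:2307.08089.

\bibitem{L1} J.~Li, {\it The depth structure of motivic multiple zeta values}, Math. Ann. {\bf 374} (2019); arXiv:1710.06135.

\bibitem{L2} J.~Li, {\it Depth-graded motivic Lie algebra}, arXiv:1801.02145.

\bibitem{M} M.~Maassarani, {\it Bigraded Lie algebras related to multiple zeta values}, Publ. Res. Inst. Math. Sci. {\bf 58} (2022).

\bibitem{T1} K.~Tasaka, {\it On linear relations among totally odd multiple zeta values related to period polynomials}, Kyushu J. Math. {\bf 70} (2016); arXiv:1402.3391.

\bibitem{T2} K.~Tasaka, {\it Note on totally odd multiple zeta values}, Math. J. Okayama Univ. {\bf 64} (2022), 63--73.

\end{thebibliography}

\end{document}
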